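\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.5in,9.1in},centering]{geometry}
\usepackage{hyperref}

\newcommand{\sE}{\mathscr{E}}\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\CC}{\mathbb{C}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}\newcommand{\ch}{\mathrm{ch}}
\newcommand{\End}{\mathrm{End}}\newcommand{\Pic}{\mathrm{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
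\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title{Projectively flat foliations on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify regular codimension $1$ foliations with projectively flat tangent bundle on compact K\"ahler manifolds of dimension at least $3$, with no semistability assumption. In particular, the case of general type left open by Druel does not occur. For numerically projectively flat regular foliations of rank at least $2$ on projective manifolds, we show that the codimension bounds the Kodaira dimension of the manifold.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A compact K\"ahler manifold whose tangent bundle has a holomorphic connection is finitely covered by a complex torus \cite{IKO}. Jahnke and Radloff \cite{JR} reached the same conclusion for projective manifolds of dimension at least $2$ with numerically projectively flat tangent bundle. A vector bundle $\sE$ of rank $r$ is \emph{numerically projectively flat} when $\mathrm{S}^r\sE\otimes\det\sE^*$ is numerically flat. On a projective manifold, this means that $\sE$ is both projectively flat and semistable.

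Druel \cite[Theorem 1.1]{Dr24} considered regular codimension $1$ foliations $\sF$ with numerically projectively flat tangent bundle on projective manifolds $X$ of dimension at least $4$. He proved that either $\sF$ belongs to one of three explicit families, or $K_X$ is ample and $K_\sF$ is big. Whether the last case occurs was left open. We show that it does not. We also include threefolds, allow $X$ to be K\"ahler, and drop semistability.

\begin{thm}\label{thm:main}
Let $\sF\subset T_X$ be a regular codimension $1$ foliation on a compact K\"ahler manifold $X$ of dimension $n\ge 3$. Assume that the vector bundle $\sF$ is projectively flat, or only that it has a holomorphic projective connection. Then $(X,\sF)$ is of one of the following types.
\begin{enumerate}
\item $X$ is a $\PP^1$-bundle over a finite \'etale quotient of a complex torus, and $\sF$ is everywhere transverse to the fibers.
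\item On a finite \'etale cover of $X$, $\sF$ becomes a linear foliation on a complex torus.
\item On a finite \'etale cover $B$ of $X$, $\sF$ becomes the relative tangent bundle of a smooth torus fibration $f\colon B\to C$ over a curve of genus at least $2$, and the indecomposable summands of $f_*\Omega^1_{B/C}$ all have the same slope. If $X$ is projective, then $f$ can be chosen to be an abelian scheme.
\end{enumerate}
Conversely, $\sF$ has a holomorphic projective connection in each of these cases.
\end{thm}

None of the remaining hypotheses can be omitted (Remark \ref{rem:sharp}). The proof starts from the fact that a projective connection on $\sF$ determines a holomorphic affine connection along the leaves. We then describe the foliations that carry such a connection. Given a smooth torus fibration $f\colon B\to C$ over a curve, we call a regular codimension $1$ foliation on $B$ \emph{turbulent} if it differs from $T_{B/C}$ and its normal bundle has the form $f^*\sM$. Its \emph{degree} is $\deg\sM$.

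\begin{thm}\label{thm:affine}
Let $\sF$ be a regular codimension $1$ foliation on a compact K\"ahler manifold $X$ of dimension $n\ge 2$, and assume that the bundle $\sF$ has a holomorphic $\sF$-connection. Then either $(X,\sF)$ is of type \textup{(1)} or \textup{(2)} above, or a finite \'etale cover of $X$ has a smooth torus fibration $B\to C$ over a curve of genus $g$ such that the pull-back of $\sF$ is
\begin{enumerate}
\item[(a)] equal to $T_{B/C}$, with $g\ge 2$, or
\item[(b)] turbulent of degree $d$, with $2g-2+d>0$.
\end{enumerate}
\end{thm}

The case of general type can be excluded in every codimension.

\begin{thm}\label{thm:higher}
Let $\sF$ be a regular foliation of rank $r\ge 2$ and codimension $q$ on a projective manifold $X$. If $\sF$ is numerically projectively flat, then $K_\sF$ is nef of numerical dimension at most $q$, all Chern numbers of $X$ vanish, and $\kappa(X)\le q$.
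\end{thm}

We do not obtain a classification for $q\ge 2$, where new examples appear. By Theorem \ref{thm:main}, if $q=1$ then $K_\sF$ is numerically trivial on the Zariski closure of every leaf. Example \ref{exmp:higher} shows that this fails for every $q\ge 3$. We do not know whether it holds for $q=2$.

\subsection*{Previous results}
The theorem of Jahnke and Radloff was extended to klt varieties in \cite{GKP}. Touzet \cite{To} classified regular codimension $1$ foliations with $c_1(\sF)=0$ on compact K\"ahler manifolds, and numerically flat foliations of any codimension are described in \cite{DPPT}. Deroin and Guillot \cite{DG} studied affine connections along foliations by curves. The case $n=2$ of Theorem \ref{thm:affine} belongs to their work and to Brunella's \cite{Br}. Turbulent foliations on tori go back to Ghys \cite{Gh}.

More recently, Druel \cite{Dr26} treated \emph{transversely} projectively flat foliations. He proved that their normal bundle has a holomorphic connection when the codimension is at least $2$, and he removed projectivity and semistability from the theorem of Jahnke and Radloff. Lemma \ref{lemma:torsion} below is a leafwise counterpart of the first of these results. We also rely on the structure theorem of Iwai and Matsumura \cite{IM} for minimal manifolds with $c_2=0$.

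\subsection*{Structure of the paper}
Section \ref{sec:notation} states the results that we quote. In Section \ref{sec:prep} we construct the leafwise connection and derive its numerical consequences. Section \ref{sec:nonminimal} deals with manifolds whose canonical class is not nef. In Section \ref{sec:turbulent} we show that the foliations of Theorem \ref{thm:affine}~(b) have no projective connection when $n\ge3$. Theorems \ref{thm:main} and \ref{thm:affine} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:higher} in Section \ref{sec:higher}.

\section{Notation, conventions, and quoted results}\label{sec:notation}

\subsection{Conventions}
Manifolds are connected. Bundles and connections are holomorphic, and $\PP(\sE)$ parametrizes rank one quotients. Chern classes are taken in real cohomology. On a compact K\"ahler manifold we also view them in Hodge cohomology. A \emph{smooth torus fibration} is a proper submersion whose fibers are complex tori.

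A \emph{regular foliation} is an involutive subbundle $\sF\subset T_X$. We write $\sN=T_X/\sF$ and $\sO_X(K_\sF)=\det\sF^*$. An \emph{$\sF$-connection} on a bundle $\sE$ is a $\CC$-linear map $\nabla\colon\sE\to\sF^*\otimes\sE$ such that $\nabla_v(he)=v(h)e+h\nabla_ve$. We do not require it to be flat. The Lie bracket defines Bott's $\sF$-connection on $\sN$.

\subsection{Projective connections}
Let $\sE$ be a bundle of rank $r$ on a compact K\"ahler manifold $X$. A \emph{projective connection} on $\sE$ is given by connections $\nabla^i$ on the members of an open cover such that
\begin{equation}\label{eq:cocycle}
\nabla^i-\nabla^j=\alpha_{ij}\otimes\id
\end{equation}
for some $1$-forms $\alpha_{ij}$. One exists exactly when the trace-free part of the Atiyah class of $\sE$ vanishes. Taking traces, we see that the cocycle $(\alpha_{ij})$ represents $\frac1r c_1(\sE)\in H^1(X,\Omega^1_X)$, up to a universal non-zero constant. The bundle $\sE$ is \emph{projectively flat} if $\PP(\sE)$ is defined by a representation of $\pi_1(X)$ in $\mathrm{PGL}(r,\CC)$.

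\begin{lemma}\label{lemma:projconn}
\begin{enumerate}
\item Projectively flat bundles and numerically projectively flat bundles have projective connections.
\item A bundle has a projective connection if and only if its pull-back to a finite \'etale cover has one.
\item Let $f\colon X\to C$ be a surjection onto a smooth curve, and let $\sV$ be a bundle on $C$. Then $f^*\sV$ has a projective connection if and only if the indecomposable summands of $\sV$ have the same slope.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In both cases $\End(\sE)$ is flat. In the second case this is because it is numerically flat \cite[Section 3]{Si}. Its Atiyah class is the image of that of $\sE$ under the adjoint representation, which is split injective on trace-free endomorphisms.

(2) Pull-back by a finite \'etale cover is injective on coherent cohomology.

(3) Projecting the $\nabla^i$ to a direct summand gives a projective connection with the same cocycle. Since $f^*$ is injective on $H^2(C,\RR)$, the condition is necessary. The Atiyah class of an indecomposable bundle on a curve is scalar \cite[Proposition 18]{At}, so the condition is sufficient.
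\end{proof}

\subsection{Positivity}
In the next three statements, $X$ is a compact K\"ahler manifold.

\begin{thm}[{\cite[Theorem 1.1]{Ou} and \cite[Theorem 1.3]{CH}}]\label{thm:mori}
If $K_X$ is not pseudo-effective, then $X$ is uniruled. If $K_X$ is not nef, then it has negative degree on some rational curve.
\end{thm}

For projective $X$, these statements are due to Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP} and to Mori, respectively.

\begin{thm}[{\cite[Theorems 1.2, 1.3 and 3.5]{IM}}]\label{thm:IM}
Assume that $K_X$ is nef and $c_2(X)=0$. Then a finite \'etale cover $B$ of $X$ either is a torus, or has a smooth torus fibration over a curve of genus at least $2$ such that $c_1(K_B)$ is a positive multiple of the class of a fiber.
\end{thm}

\begin{thm}[{\cite{De}, see also \cite[Section 3.2]{DPPT}}]\label{thm:demailly}
Let $\sF$ be a regular codimension $1$ foliation on $X$, and equip $\sN^*$ with a singular metric with plurisubharmonic weights. Let $z$ be a local submersion defining $\sF$, and let $\varphi$ be the weight in the frame $dz$. Then the current $ie^{\varphi}dz\wedge d\bar z$ is closed. Equivalently, $\varphi$ is a function of $z$.
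\end{thm}

\subsection{Rational curves}\label{subsec:cycles}
We use the following standard facts on a compact K\"ahler manifold $X$.

The $1$-cycles of bounded volume form a compact set. Those whose components are all rational form a closed analytic subset of the cycle space. Its irreducible components are compact and bimeromorphic to K\"ahler manifolds \cite{Fu}. The normalization of a proper family of integral rational curves over a smooth base is a $\PP^1$-bundle \cite[Theorem II.2.8]{Ko}.

If $X$ is uniruled, its rational quotient is an almost holomorphic fibration whose general fiber is a rationally connected projective manifold of positive dimension \cite{Ca}.

Finally, let $e\colon U\to X$ be a proper bimeromorphic map with $U$ normal. Its exceptional locus has pure codimension $1$ \cite{GR}. Its fibers are rationally chain connected, because $e$ is dominated by a sequence of blow-ups with smooth centers \cite{Hi}.

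\subsection{Torus fibrations}\label{subsec:vhs}
Let $f\colon X\to C$ be a smooth torus fibration from a compact K\"ahler manifold onto a curve of genus $g$. Set $\sE=f_*\Omega^1_{X/C}$, so that $\Omega^1_{X/C}=f^*\sE$. A K\"ahler class gives a flat hermitian form on $R^1f_*\CC\otimes\sO_C$ which is positive definite on $\sE$. The Gauss--Manin connection induces the Higgs field
\[
\vartheta\colon\sE\to\sE^*\otimes\Omega^1_C .
\]
It is given by the Kodaira--Spencer class, so it vanishes at $t\in C$ if the relative tangent sequence splits along $f^{-1}(t)$. If $\vartheta=0$, then $\sE$ is hermitian flat. With $\rho$ the generic rank of $\vartheta$, the Arakelov inequality reads
\begin{equation}\label{eq:arakelov}
\deg\sE\le\rho\,(g-1).
\end{equation}
The usual proof needs only a real polarization. Indeed, the Higgs bundle $\sE\oplus\sE^*$ is semistable of degree $0$ \cite{Si}. Its Higgs subsheaves $\ker\vartheta$ and $\sE\oplus\vartheta(\sE\otimes T_C)$ therefore give $2\deg\sE-\rho(2g-2)\le\deg\ker\vartheta\le0$.

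\subsection{The standing assumptions}
The following situation is stable under finite \'etale covers.

\begin{setup}\label{setup}
$X$ is a compact K\"ahler manifold of dimension $n\ge 2$ with a K\"ahler form $\omega$, and $\sF$ is a regular codimension $1$ foliation on $X$ such that the bundle $\sF$ has an $\sF$-connection.
\end{setup}

\section{Preparations: connections along the leaves}\label{sec:prep}

The first lemma uses the classical device of normalizing the torsion of a connection.

\begin{lemma}\label{lemma:torsion}
Let $\sF$ be a regular foliation of rank $r\ge 2$. If the bundle $\sF$ has a projective connection, then it has an $\sF$-connection.
\end{lemma}

\begin{proof}
Let $\nabla^i$ and $\alpha_{ij}$ be as in \eqref{eq:cocycle}. For local sections $u,v$ of $\sF$, set
\[
T^i(u,v)=\nabla^i_uv-\nabla^i_vu-[u,v].
\]
This expression is $\sO_X$-bilinear, and it lies in $\sF$ because $\sF$ is involutive. Let $\tau_i(u)$ be the trace of $v\mapsto T^i(u,v)$. We have
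\[
(T^i-T^j)(u,v)=\alpha_{ij}(u)v-\alpha_{ij}(v)u,
\]
and so $\tau_i-\tau_j=(r-1)\alpha_{ij}|_\sF$. The formula $\nabla_uv=\nabla^i_uv-\frac1{r-1}\tau_i(u)v$ is therefore independent of $i$.
\end{proof}

The next statement is Bott's vanishing theorem \cite{BB}.

\begin{lemma}\label{lemma:bott}
Let $\sF$ be a regular foliation of codimension $q$ on a compact K\"ahler manifold $X$. Any product of Chern classes of bundles with $\sF$-connections that lies in $H^{2k}(X,\RR)$, with $k>q$, is zero. If $\sF$ has an $\sF$-connection, then Chern classes of $X$ are allowed in the product.
\end{lemma}

\begin{proof}
An $\sF$-connection on $\sE$ extends locally to a connection, and two extensions differ by a section of $\sN^*\otimes\End(\sE)$. Thus the Atiyah class comes from $H^1(X,\sN^*\otimes\End(\sE))$, and the product comes from $H^k(X,\wedge^k\sN^*)=0$. For the last assertion, use $c(T_X)=c(\sF)c(\sN)$.
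\end{proof}

\begin{lemma}\label{lemma:tangent}
Let $\sF$ be a regular foliation such that the bundle $\sF$ has an $\sF$-connection. Then no rational curve is tangent to $\sF$.
\end{lemma}

\begin{proof}
Suppose that $u\colon\PP^1\to X$ is tangent to $\sF$. Then $u^*\sF$ has a connection, so it is trivial. Hence $du\colon\sO_{\PP^1}(2)\to u^*\sF$ is zero.
\end{proof}

When $\sF$ is a sum of line bundles with equal Chern classes, the first two items below appear in \cite[Section 3.1]{Dr24}.

\begin{cor}\label{cor:numerics}
In Setup \ref{setup}:
\begin{enumerate}
\item every product of Chern classes of $X$ in $H^{2k}(X,\RR)$, with $k\ge2$, is zero;
\item $c_1(X)$ and $c_1(\sN)$ are linearly dependent;
\item $\sN$ has degree at least $2$ on every rational curve.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{lemma:bott} gives (1). It also shows that $c_1(X)$ and $c_1(\sN)$ span a totally isotropic subspace for the form $(a,b)\mapsto a\cdot b\cdot\omega^{n-2}$ on $H^{1,1}(X,\RR)$. This form is Lorentzian, which gives (2). If $u\colon\PP^1\to X$ is not constant, then $T_{\PP^1}\to u^*\sN$ is non-zero by Lemma \ref{lemma:tangent}. This gives (3).
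\end{proof}

\section{Foliations on non-minimal manifolds}\label{sec:nonminimal}

The goal of this section is the statement below. We work with the cycle space, so no contraction theorem is needed.

\begin{thm}\label{thm:nonminimal}
In Setup \ref{setup}, assume that $K_X$ is not nef. Then $X$ is a $\PP^1$-bundle over a finite \'etale quotient of a torus. If $\sF$ is not everywhere transverse to the fibers, then $X$ has a finite \'etale cover $\PP^1\times A$, with $A$ a torus, on which $c_1(\sN)=d\,[\{\mathrm{pt}\}\times A]$ for some $d>2$.
\end{thm}

\begin{proof}
We proceed in six steps.

\medskip
\noindent\emph{Step 1. The rational quotient.}
By Theorem \ref{thm:mori}, $K_X$ is negative on some rational curve. Corollary \ref{cor:numerics} then gives
\begin{equation}\label{eq:lambda}
c_1(X)=\lambda\,c_1(\sN)\quad\text{with }\lambda>0 .
\end{equation}
In particular, $-K_X$ is positive on every rational curve.

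Suppose that $K_X$ is pseudo-effective. Then so is $\sN^*$, and by Theorem \ref{thm:demailly} it has a metric whose weights are subharmonic functions of the local first integrals. Let $u\colon\PP^1\to X$ be non-constant. By Lemma \ref{lemma:tangent}, the local first integrals are not constant along $u$. The weights thus pull back to subharmonic functions that are not identically $-\infty$. Hence $\deg u^*\sN^*\ge0$, contrary to Corollary \ref{cor:numerics}~(3).

By Theorem \ref{thm:mori}, $X$ is therefore uniruled. Let $F$ be a general fiber of its rational quotient. The normal bundle of $F$ is trivial, so the Chern classes of $F$ are restrictions of those of $X$. If $\dim F\ge2$, then Corollary \ref{cor:numerics}~(1) and Riemann--Roch give $\chi(F,\sO_F)=0$. But $\chi(F,\sO_F)=1$, since $F$ is rationally connected. So $F\cong\PP^1$.

\medskip
\noindent\emph{Step 2. Unsplit families.}
We call a compact analytic subset of the cycle space \emph{unsplit} if all its members are integral rational curves. The second part of the following claim is modeled on a lemma of Figueredo, as used in \cite[Section 3.5]{Dr24}.

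\begin{claim}\label{claim:unsplit}
Let $T$ be unsplit. Then
\begin{enumerate}
\item[(i)] only finitely many members of $T$ pass through a given point of $X$;
\item[(ii)] $T$ contains no rational curve.
\end{enumerate}
\end{claim}

\begin{proof}
Consider a $\PP^1$-bundle $S\to T'$ over a compact K\"ahler manifold, and a map $e\colon S\to X$ which is not constant on the fibers and satisfies $\dim e(S)\ge2$. We show that $e$ maps no section $\Gamma$ to a point. Otherwise $e^*[\omega]$ and $e^*c_1(X)\neq0$ both lie in the kernel of $H^2(S,\RR)\to H^2(\Gamma,\RR)$, which is a line. Since $c_1(X)^2=0$, we get $e^*[\omega]^2=0$. This is impossible, as $S$ is K\"ahler and $\dim e(S)\ge2$.

If (i) fails at $x$, take a positive-dimensional component of the set of members through $x$, resolve it, and normalize the family. We obtain a $\PP^1$-bundle as above in which a component of $e^{-1}(x)$ dominates the base. After base change to a K\"ahler resolution of this component, a section is mapped to $x$. This is a contradiction.

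If (ii) fails, we obtain such a bundle with $T'=\PP^1$. The fibers and the minimal section of $S$ are then mapped onto rational curves. Hence $-e^*K_X$ is ample, which contradicts $c_1(X)^2=0$.
\end{proof}

A \emph{line} will mean a rational curve $\ell$ with $-K_X\cdot\ell=1$. A cycle of anticanonical degree $1$ with rational components is a line. So the set $L$ of lines is closed analytic in the cycle space, and its irreducible components are unsplit.

\medskip
\noindent\emph{Step 3. The quotient is proper outside codimension $2$.}
Let $Z$ be the normalization of the component of the cycle space that contains the curves $F$. Let $U$ be the normalization of the universal cycle, with its maps
\[
p\colon U\to Z\qquad\text{and}\qquad e\colon U\to X .
\]
The fibers of $p$ have dimension $1$, and $e$ is bimeromorphic. Since $-K_X\cdot F=2$, each cycle of the family is integral or is a sum of two lines.

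Suppose that the cycle of $z\in Z$ is integral. Near a smooth point of this curve, the universal cycle is a cover of degree $1$ of the product of a neighborhood of $z$ with a disc, so it is isomorphic to this product. In particular $p^{-1}(z)$ is irreducible.

The exceptional locus of $e$ does not dominate $Z$, because the rational quotient is almost holomorphic. Let $E$ be one of its components. Then $E$ and $p(E)$ are prime divisors. We claim that the general cycle over $p(E)$ is integral.

If not, every cycle over $p(E)$ is a sum of two lines. The fiber of $e$ through a general point of $E$ is rationally chain connected. So $E$ contains a rational curve that is mapped to a point $x\in X$. Its image in the cycle space is a rational curve $R$, all of whose members contain $x$. Choose an irreducible curve $R'\subset L\times L$ that maps onto $R$ under addition of cycles. As $R'$ is irreducible, we may assume that $x\in\ell_1$ for all $(\ell_1,\ell_2)\in R'$. By Claim \ref{claim:unsplit}~(i), $\ell_1$ is constant. Then $R'\to R$ is bijective, and $\ell_2$ moves along a rational curve in $L$. This contradicts Claim \ref{claim:unsplit}~(ii).

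Consequently $E$ is the only divisor of $U$ lying over $p(E)$. Let $Z^\circ$ be the smooth locus of $Z$ minus all the divisors $p(E)$. Then $e$ identifies $p^{-1}(Z^\circ)$ with an open set $X^\circ\subset X$ whose complement has codimension at least $2$. The map $p\colon X^\circ\to Z^\circ$ is proper and flat.

\medskip
\noindent\emph{Step 4. A Chern class computation.}
The preimage of a general disc transverse to the discriminant of $p$ is a smooth ruled surface. Its canonical class is negative on all components of fibers, so each singular fiber is a pair of $(-1)$-curves. After removing from $Z^\circ$ an analytic subset of codimension at least $2$, we may thus assume that $p$ is a conic bundle. The restriction map $H^2(X,\RR)\to H^2(X^\circ,\RR)$ is still an isomorphism.

Let $\sV=p_*\omega_{X^\circ/Z^\circ}^{-1}$, a bundle of rank $3$, and let $v=c_1(\sV)$. Then $X^\circ$ is a divisor in $\PP(\sV)$, and the tautological class $\xi$ restricts to $-K_{X^\circ/Z^\circ}$. By adjunction $[X^\circ]=2\xi-v$, so that
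\[
p_*\xi=2\qquad\text{and}\qquad p_*\xi^2=v .
\]
The equation of $X^\circ$ is a section of $\mathrm{S}^2\sV\otimes\det\sV^*$. Hence the discriminant divisor $\Delta$ has class $2v-3v=-v$. The Euler and normal bundle sequences give, modulo classes pulled back from $Z^\circ$,
\[
\ch_2(T_{X^\circ})\equiv\tfrac32\xi^2-v\xi-\tfrac12(2\xi-v)^2\equiv-\tfrac12\xi^2+v\xi .
\]
Also $c_1(X^\circ)=\xi+p^*c_1(Z^\circ)$. Corollary \ref{cor:numerics}~(1) now yields
\[
0=p_*\ch_2(T_{X^\circ})=\tfrac32v
\qquad\text{and}\qquad
0=p_*\big(c_1(X^\circ)^2\big)=v+4c_1(Z^\circ).
\]
So $v=c_1(Z^\circ)=0$. The closure of $p^*\Delta$ is an effective divisor of class zero on the K\"ahler manifold $X$. Therefore $\Delta=0$, and $X^\circ\to Z^\circ$ is a $\PP^1$-bundle.

Let $\sH\subset T_X$ be the saturated invertible subsheaf that extends $T_{X^\circ/Z^\circ}$. Since $c_1(Z^\circ)=0$, we have
\begin{equation}\label{eq:H}
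c_1(\sH)=c_1(X).
\end{equation}

\medskip
\noindent\emph{Step 5. There are no lines.}
Suppose that $X$ contains a line. The space of maps $\PP^1\to X$ has dimension at least $n+1$ at its normalization, so $\dim L\ge n-2$. By Claim \ref{claim:unsplit}~(i), the lines sweep out a set of dimension at least $n-1$. Hence some line meets $X^\circ$. Let $u\colon\PP^1\to X$ be its normalization. It is not tangent to $\sH$, because the fibers of $X^\circ\to Z^\circ$ are not lines. By \eqref{eq:H}, $u^*\sH\cong\sO_{\PP^1}(1)$.

We deform $u$ along $\sH$, using the graph construction of \cite{BM}. Choose local generators $w_i$ of $\sH$, with $w_i=g_{ij}w_j$. For small $t$, their flows satisfy
\[
\exp(tw_i)(y)=\exp\big(\tau_{ij}(y,t)w_j\big)(y),
\qquad \tau_{ij}(y,t)=\int_0^tg_{ij}\big(\exp(sw_i)(y)\big)\,ds .
\]
The changes of parameter $t\mapsto\tau_{ij}(y,t)$ satisfy the cocycle condition where the $w_i$ do not vanish, and hence everywhere. So the maps $(b,t)\mapsto\exp(tw_i)(u(b))$ glue to a map $\psi\colon S\to X$, where $S$ is a germ of smooth surface around $\PP^1$ with normal bundle $u^*\sH$. The map $\psi$ is an immersion at a general point $b\in\PP^1$.

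Since the normal bundle is $\sO_{\PP^1}(1)$, the curve $\PP^1$ deforms in $S$ with $b$ fixed and with varying tangent direction at $b$. The images under $\psi$ are infinitely many lines of equal volume through $u(b)$. This contradicts Claim \ref{claim:unsplit}~(i).

Thus all cycles parametrized by $Z$ are integral. By Claim \ref{claim:unsplit}~(i) the map $e$ is finite, so it is an isomorphism. The local product structure from Step 3 shows that $Z$ is smooth. Therefore $p\colon X\to Z$ is a $\PP^1$-bundle.

The fiber integral of $\omega^2$ is a K\"ahler form on $Z$. We have $c_1(Z)=0$ by Step 4. Then $p^*c_2(Z)=c_2(X)=0$, and so $c_2(Z)=0$. By Yau's theorem, $Z$ is a finite \'etale quotient of a torus.

\medskip
\noindent\emph{Step 6. The tangency divisor.}
As in \cite[Section 5]{Dr24}, we study the zero divisor $\Sigma=\sum m_i\Sigma_i$ of $T_{X/Z}\to\sN$, and then use global vector fields. If $\Sigma=0$, then $\sF$ is transverse to the fibers. Assume that $\Sigma\neq0$. After an \'etale base change, $Z=A$ is a torus.

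Set $h=c_1(X)=c_1(T_{X/A})$, so that $h^2=0$. By Lemma \ref{lemma:tangent}, each $\Sigma_i$ is finite over $A$, say of degree $d_i$. By \eqref{eq:lambda}, we have $c_1(\sN)=\frac d2h$, where $d=2+\sum m_id_i>2$. Write
\[
[\Sigma_i]=\tfrac{d_i}2h+p^*\delta_i .
\]
Since $[\Sigma]=c_1(\sN)-h$, we have $\sum m_i\delta_i=0$.

Each $\delta_i$ is a positive multiple of the class of an effective divisor, possibly zero. If $d_i\ge2$, this is because the discriminant of $\Sigma_i\to A$ has class
\[
p_*\big([\Sigma_i]\cdot([\Sigma_i]-h)\big)=2(d_i-1)\delta_i .
\]
If $d_i=1$, then $\Sigma_i\cong A$ and $c_1(\sN|_{\Sigma_i})=d\,\delta_i$. Either $\Sigma_i$ is a leaf, and then $\delta_i=0$ by Bott's connection, or the trivial bundle $T_{\Sigma_i}$ maps non-trivially to $\sN|_{\Sigma_i}$, which then has a non-zero section.

As $A$ is K\"ahler, all these effective divisors vanish. So $\delta_i=0$ and $\Sigma_i\to A$ is \'etale for every $i$. After a further \'etale base change, to which the same argument applies, $\Sigma_1$ is a section of class $\frac12h$. Then $X=\PP(\sW)$ with $\sW=p_*\sO_X(\Sigma_1)$, and there is an exact sequence
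\begin{equation}\label{eq:W}
0\to\sO_A\to\sW\to\sP\to0,\qquad\sP\in\Pic^0(A).
\end{equation}
Either \eqref{eq:W} splits or $\sP$ is trivial. Accordingly, $X=(\CC^{n-1}\times\PP^1)/\pi_1(A)$, where $\pi_1(A)$ acts on $\PP^1$ by maps $t\mapsto at$ or by maps $t\mapsto t+b$. The constant vector fields on $\CC^{n-1}$, together with $t\partial_t$ or $\partial_t$, give $n$ generically independent vector fields on $X$.

If $h^0(X,\sN)\le1$, then $n-1$ independent linear combinations of these fields lie in $\sF$, and $\det\sF$ has a non-zero section. This is impossible, since $\det\sF$ has degree $2-d<0$ on the fibers of $p$. Hence $h^0(X,\sN)\ge2$.

Now $p_*\sN\cong\mathrm{S}^d\sW\otimes\sP'$ for some $\sP'\in\Pic^0(A)$. Suppose that \eqref{eq:W} has non-zero extension class $\epsilon$. Then $\mathrm{S}^d\sW$ has a filtration with graded pieces $\sO_A$, and the classes of its successive rank $2$ subquotients are non-zero multiples of $\epsilon$. This forces $h^0(A,\mathrm{S}^d\sW\otimes\sP')\le1$. So \eqref{eq:W} splits, and two of the bundles $\sP^{\otimes j}\otimes\sP'$ are trivial. Thus $\sP$ is torsion. On the \'etale cover that trivializes $\sP$, we have $X=\PP^1\times A$ and $h=2[\{\mathrm{pt}\}\times A]$.
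\end{proof}

\section{Turbulent foliations}\label{sec:turbulent}

In this section $f\colon X\to C$, $g$, $\sE$, $\vartheta$ and $\rho$ are as in \S\ref{subsec:vhs}, and $r=\dim X-1$. For products $C\times A$, the next lemma should be compared with \cite[Section 3.6]{Dr24}.

\begin{lemma}\label{lemma:turbulent}
Let $\sF\neq T_{X/C}$ be a regular codimension $1$ foliation such that $c_1(\sN)$ vanishes on the fibers of $f$. Then $\sF$ is turbulent, of some degree $d\ge0$, and there is an exact sequence
\begin{equation}\label{eq:KQ}
0\to f^*\sK\to\sF\xrightarrow{\ \pi\ }f^*\sQ\to0
\end{equation}
with the following properties.
\begin{enumerate}
\item $\sQ=T_C(-D)$ for an effective divisor $D$ of degree $d$, and $\pi$ is induced by $df$.
\item $\sK$ is a direct summand of $\sE^*$, and $\deg\sK=-\deg\sE$.
\item $\rho\le r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f^*\sE^*=T_{X/C}\to\sN$ is non-zero. So $\sN$ has a non-zero section on the general fiber, and by semicontinuity on every fiber. It is therefore trivial on every fiber, and $\sN=f^*\sM$.

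Let $\sK$ and $\sM(-D)$ be the kernel and the image of $\sE^*\to\sM$. Then $f^*\sK=\sF\cap T_{X/C}$. The maps $\sF\to f^*T_C$ and $T_{X/C}\to\sN$ have the same cokernel, namely $T_X/(\sF+T_{X/C})$. This gives \eqref{eq:KQ} with $\sQ=T_C(-D)$.

Let $\sL=\sM^*(D)\subset\sE$ be the annihilator of $\sK$. We show that the Gauss--Manin connection preserves $\sL$. Over a disc in $C\setminus D$ with coordinate $t$, the foliation is defined by a holomorphic $1$-form $\theta$ whose restriction to the fibers generates $\sL$. Holomorphic forms on the fibers are closed, so $d\theta=dt\wedge\theta'$ for a section $\theta'$ of $\sE$. This section is the Gauss--Manin derivative of $\theta$. The identity $\theta\wedge d\theta=0$ says that $\theta\wedge\theta'$ vanishes on the fibers, that is, $\theta'$ lies in $\sL$.

By continuity, $\sL$ is a flat subbundle of $R^1f_*\CC\otimes\sO_C$ over all of $C$. In particular $\sL\subset\ker\vartheta$, which is (3). The flat hermitian form is definite on $\sL$. So $\deg\sL=0$, and the orthogonal projection onto $\sL$ is flat, hence holomorphic. It splits the inclusion $\sL\subset\sE$. This gives (2) and $\deg D=\deg\sM$.
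\end{proof}

Without semistability, there is no a priori comparison between the slopes of $\sK$ and $\sQ$. We obtain one by transporting the projective connection to the quotient in \eqref{eq:KQ}.

\begin{prop}\label{prop:turbulent}
Assume that $r\ge2$, and let $\sF$ be turbulent of degree $d$ with $2g-2+d>0$. Then the bundle $\sF$ has no projective connection.
\end{prop}

\begin{proof}
Suppose that $(\nabla^i)$ is a projective connection on $\sF$. By \eqref{eq:cocycle}, the formula $s(w,k)=\pi(\nabla^i_wk)$ defines a global $\sO_X$-bilinear map
\[
s\colon T_X\times f^*\sK\to f^*\sQ .
\]

\medskip
\noindent\emph{Step 1. The map $s$ vanishes on $T_{X/C}\times f^*\sK$.}
The restriction in question is a section of $\sE\otimes\sK^*\otimes\sQ$, which is a direct summand of $\sE\otimes\sE\otimes\sQ$. If $\vartheta=0$, then $\sE$ is hermitian flat, and the section vanishes because $\deg\sQ<0$.

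Assume that $\vartheta\neq0$, and let $F$ be a general fiber of $f$. The relative tangent sequence does not split along $F$, so neither does \eqref{eq:KQ}. Hence every global section of $\sF|_F$ lies in the trivial subbundle $f^*\sK|_F$. Since $c_1(\sF|_F)=0$, the connections $\nabla^i|_F$ can be modified by scalar $1$-forms so as to glue to a connection $\nabla$ on $\sF|_F$. This modification does not change $s$. If $w$ and $k$ are global sections of the trivial bundles $T_F$ and $f^*\sK|_F$, then $\nabla_wk$ is a global section of $\sF|_F$. Therefore $s(w,k)=0$.

\medskip
\noindent\emph{Step 2. Descent to $f^*\sQ$.}
By Step 1, $s$ is a section of $\Omega^1_C\otimes\sK^*\otimes\sQ$. By Lemma \ref{lemma:turbulent}~(2), it lifts to a section of $\Omega^1_C\otimes\sE\otimes\sQ$. Now
\[
f^*(\Omega^1_C\otimes\sE)=f^*\Omega^1_C\otimes\Omega^1_{X/C}\subset\Omega^2_X .
\]
So the lift defines a form $\Xi\in H^0(X,\Omega^2_X\otimes f^*\sQ)$ such that $\Xi(w,k)=s(w,k)$ for $w\in T_X$ and $k\in f^*\sK$. For a local section $v$ of $\sF$, set
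\[
\overline\nabla{}^i_w\big(\pi(v)\big)=\pi(\nabla^i_wv)-\Xi(w,v).
\]
The right-hand side vanishes when $v$ lies in $f^*\sK$. Thus $\overline\nabla{}^i$ is a well-defined local connection on $f^*\sQ$, and $\overline\nabla{}^i-\overline\nabla{}^j=\alpha_{ij}$. We conclude that
\[
c_1(f^*\sQ)=\tfrac1rc_1(\sF),\qquad\text{that is,}\qquad\deg\sK=(r-1)\deg\sQ .
\]

\medskip
\noindent\emph{Step 3. Conclusion.}
Lemma \ref{lemma:turbulent} and \eqref{eq:arakelov} now give
\[
0<(r-1)(2g-2+d)=\deg\sE\le\rho\,(g-1).
\]
So $g\ge2$. Since $\rho\le r-1$, we get $2g-2+d\le g-1$. This is absurd, as $d\ge0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:affine}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Assume that $K_X$ is not nef, and apply Theorem \ref{thm:nonminimal}. Either $(X,\sF)$ is of type (1), or we may take $X=\PP^1\times A$. In the second case, Lemma \ref{lemma:turbulent} shows that $\sF$ is turbulent of degree $d>2$ for the projection to $\PP^1$. This is case (b).

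Assume now that $K_X$ is nef. Since $c_2(X)=0$ by Corollary \ref{cor:numerics}, we may replace $X$ by the cover given by Theorem \ref{thm:IM}.

Suppose that $X$ is a torus, so that $\sN$ is globally generated. If $c_1(\sN)=0$, then $\sN$ is trivial. So $\sF$ is defined by a holomorphic $1$-form and is linear. If $c_1(\sN)\neq0$, then $c_1(\sN)$ is a semipositive hermitian form of rank $1$, because its square is zero. As the class is integral, its kernel defines a subtorus, and the quotient is an elliptic curve $C$. By Lemma \ref{lemma:turbulent}, $\sF$ is turbulent of positive degree for $X\to C$. This is case (b).

It remains to treat a smooth torus fibration $X\to C$ with $g\ge2$, for which $c_1(X)$ is a non-zero multiple of the class of a fiber. By Corollary \ref{cor:numerics}~(2), $c_1(\sN)$ vanishes on the fibers. Either $\sF=T_{X/C}$, which is case (a), or $\sF$ is turbulent of degree $d\ge0$ by Lemma \ref{lemma:turbulent}, which is case (b).
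\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:torsion}, Theorem \ref{thm:affine} applies. Proposition \ref{prop:turbulent} excludes case (b). In case (a) we have $T_{B/C}=f^*(f_*\Omega^1_{B/C})^*$, and the condition on slopes follows from Lemma \ref{lemma:projconn}~(3).

If $X$ is projective, then $B\to C$ is a torsor under an abelian scheme $J\to C$. It has a multisection, so it has finite order $m$ and is induced by a torsor under the finite \'etale group scheme $J[m]$. It therefore acquires a section over a finite \'etale cover of $C$. The condition on slopes holds for this cover as well, again by Lemma \ref{lemma:projconn}.

For the converse, note that in type (1) the bundle $\sF$ is the pull-back of the flat tangent bundle of the base. In types (2) and (3), apply Lemma \ref{lemma:projconn}~(2) and (3).
\end{proof}

\begin{rem}\label{rem:sharp}
For $n=2$ the bundle $\sF$ is always projectively flat, and Kodaira fibrations violate the conclusion of Theorem \ref{thm:main}. The K\"ahler assumption is needed: the tangent bundle of the Hopf manifold $M=(\CC^{n-1}\setminus\{0\})/\langle2\rangle$ is a sum of copies of one line bundle, and one can take the fibers of $M\times\PP^1\to\PP^1$. Regularity is needed, since a pencil of hyperplanes on $\PP^n$ has tangent sheaf $\sO_{\PP^n}(1)^{\oplus n-1}$. Integrability is needed by the last remark of \cite{Dr24}.
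\end{rem}

\section{Foliations of higher codimension}\label{sec:higher}

When $K_X$ is not nef, the vanishing of $K_X^{q+1}$ does not by itself bound $\kappa(X)$. We get around this by making the base locus invariant under the foliation.

\begin{prop}\label{prop:kappa}
Let $\sF$ be a regular foliation of rank $r\ge1$ and codimension $q$ on a projective manifold $X$. Assume that $\sF^*$ is nef and has an $\sF$-connection. Then every line bundle $\sL$ with an $\sF$-connection satisfies $\kappa(\sL)\le q$.
\end{prop}

\begin{proof}
The hypothesis passes to powers of $\sL$. So we may assume that $V=H^0(X,\sL)\neq0$, and it suffices to show that the image of the map defined by $V$ has dimension at most $q$.

A section $\sigma\in V$ has iterated derivatives $\nabla^j\sigma\in H^0(X,(\sF^*)^{\otimes j}\otimes\sL)$. They define maps $V\otimes\sF^{\otimes j}\to\sL$. Write their images as $\sI_j\otimes\sL$, so that $\sI_0$ is the base ideal. By the Leibniz rule, $v(\sI_j)\subset\sI_j+\sI_{j+1}$ for every local section $v$ of $\sF$. Hence the ideal $\sI=\sum_j\sI_j$ is stable under $\sF$. Choose $k$ with $\sI=\sum_{j\le k}\sI_j$.

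Let $\mu\colon X'\to X$ be a principalization of $\sI$ that is functorial for local analytic isomorphisms \cite{Wl}, and write $\sI\sO_{X'}=\sO_{X'}(-E)$. The flows of local sections of $\sF$ preserve $\sI$, so these vector fields lift to $X'$. We obtain a map $\mu^*\sF\to T_{X'}$ whose composition with $d\mu$ is the inclusion $\mu^*\sF\subset\mu^*T_X$. Thus $\sF'=\mu^*\sF$ is a regular foliation of codimension $q$ on $X'$. It preserves $\sO_{X'}(-E)$, which therefore has an $\sF'$-connection. So does
\[
\sL'=\mu^*\big(\sL(kK_\sF)\big)(-E).
\]

By construction, $\sL'$ is a quotient of $\bigoplus_{j\le k}V\otimes\mu^*\big(\sF^{\otimes j}(kK_\sF)\big)$. This bundle is nef, because $K_\sF$ and $\sF(K_\sF)\cong\wedge^{r-1}\sF^*$ are nef. Hence $\sL'$ is nef. By Lemma \ref{lemma:bott}, $c_1(\sL')^{q+1}=0$.

Pass to a further blow-up on which the moving part $M$ of $|V|$ is free. Let $N$ be the pull-back of $c_1(\sL')$, and let $H$ be an ample class. Since $\sI_0\subset\sI$ and $K_\sF$ is nef, $N-M$ is pseudo-effective. Since $M$ and $N$ are nef,
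\[
0\le(N-M)\cdot\sum_{i=0}^qN^iM^{q-i}\cdot H^{r-1}=-M^{q+1}\cdot H^{r-1}.
\]
So the image of the map defined by $V$ has dimension at most $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By Lemmas \ref{lemma:projconn} and \ref{lemma:torsion}, $\sF$ has an $\sF$-connection. By Lemma \ref{lemma:bott}, the Chern numbers of $X$ vanish and $K_\sF^{q+1}=0$.

For nefness we argue as in \cite[Section 2]{Dr24}. If $K_\sF$ is negative on a curve, then $\sF$ is ample on that curve, since it is numerically projectively flat. By \cite{BM} (see also \cite[Theorem 1]{KST}), the leaf through a general point of the curve is then algebraic with rationally connected closure. This contradicts Lemma \ref{lemma:tangent}. So $K_\sF$ is nef, and hence $\sF^*$ is nef.

Finally, $\sO_X(K_X)=\det\sF^*\otimes\det\sN^*$ has an $\sF$-connection. Proposition \ref{prop:kappa} gives $\kappa(X)\le q$.
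\end{proof}

The bound on $\kappa(X)$ is attained by products of an abelian variety with a manifold of general type. We close with the example announced in the introduction.

\begin{exmp}\label{exmp:higher}
Let $r\ge2$, and let $A=\CC^q/\Lambda$ be a simple abelian variety of dimension $q\ge2r-1$. View $\CC^r$ and $\CC^q$ as the spaces of polynomials in one variable of degree less than $r$ and less than $q$. Multiplication $(x,v)\mapsto xv$ is then a symmetric bilinear map $\CC^r\times\CC^r\to\CC^q$ without zero divisors.

Let $X=\PP^r\times A$, with homogeneous coordinates $[x_0:x]$ on $\PP^r$. For $v\in\CC^r$, the vector field $x_0\partial_v$ on $\PP^r$ generates the translations by multiples of $v$ on the chart $x_0=1$. Set
\[
\zeta_v=\big(x_0\cdot(x_0\partial_v),\ xv\big)\in H^0\big(X,(T_{\PP^r}\boxplus T_A)\otimes\sO_{\PP^r}(1)\big).
\]
For $v\neq0$, the first component does not vanish where $x_0\neq0$, and the second does not vanish where $x\neq0$. So the $\zeta_v$ define a subbundle
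\[
\sF\cong\mathrm{pr}_{\PP^r}^*\sO_{\PP^r}(-1)^{\oplus r}\subset T_X .
\]
Over the chart $x_0=1$, it is tangent to the graphs of the maps $x\mapsto a+\frac12x^2$, for $a\in A$. Hence $\sF$ is a regular, numerically projectively flat foliation of codimension $q$, and $K_\sF\not\equiv0$.

Each of these graphs is Zariski dense. Indeed, its closure $Y$ is irreducible, is invariant under $\sF$, and maps onto $\PP^r$. Over a point of the hyperplane $\{x_0=0\}$, the leaves are translates of a positive-dimensional connected Lie subgroup of $A$. They are Zariski dense in $A$, because $A$ is simple. So $Y$ strictly contains the divisor $\{x_0=0\}\times A$, and $Y=X$. Thus $K_\sF$ is not numerically trivial on the closure of these leaves.
\end{exmp}

\end{document}
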